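\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CalO{\mathcal{O}}
\def\CalA{\mathcal{A}}
\def\CalQ{\mathcal{Q}}
\def\reg{\mathrm{reg}}
\def\rr{\mathbf{r}}
\def\nn{\mathbf{n}}
\def\wh{\widehat}
\def\wt{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Envelopes of holomorphy on Stein surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
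M.~Col\c{t}oiu asked whether every open subset of a normal Stein surface has an envelope of holomorphy. We prove that this is so when the singular points are cusps. More generally, a locally Stein Riemann domain over the regular part of such a surface, with any number of sheets, becomes Stein once its punctures are filled. The proof rests on an energy estimate for hulls, special to dimension two, which forces sheets to close up near a cusp. For arbitrary normal singularities the question is left open.
\end{abstract}

\maketitle

\section{Introduction}

An open subset $D$ of a Stein space $X$ is said to have an \emph{envelope of holomorphy} if it embeds as an open set into a Stein space $\textsf{E}(D)$ such that the restriction $\CalO(\textsf{E}(D))\to\CalO(D)$ is bijective. If $X$ is a manifold, the envelope exists by the theorem of Docquier and Grauert \cite{DG}. On the other hand, Grauert \cite{G} found an open set without envelope in a normal Stein threefold with one singular point.

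The case of surfaces lies between these results. In \cite[Section 4]{C}, Col\c{t}oiu asks whether every open subset of a normal Stein surface has an envelope. The Levi problem at isolated singularities is solved in \cite{AN} for open sets and in \cite{CD} for Riemann domains. These theorems assume local Steinness at the singular points too, which is just what one does not know for the maximal continuation of $\CalO(D)$. Col\c{t}oiu and Tib\u{a}r \cite{CT} showed that the universal covering of a punctured singularity with infinite fundamental group is Stein. This helps under topological restrictions on $D$. For arbitrary $D$, we know of no published answer at any singularity with infinite local fundamental group.

Here we answer the question for cusps, the singularities of Hilbert modular surfaces. They are natural candidates for a counter-example. The fibre in the counter-example of C\oe ur\'e and Loeb \cite{CL1} to the Serre problem covers a punctured cusp, and Kusakabe and Ohsawa \cite{KO} used this to disprove the Levi problem for Riemann domains over the product of $\C^*$ with a cusp.

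We fix some terminology. Let $\Lambda\subset\R^2$ be a lattice invariant under $\gamma=\mathrm{diag}(\epsilon,\epsilon^{-1})$, $\epsilon>1$. The group $\Gamma=\Lambda\rtimes\langle\gamma\rangle$ acts freely on $\{z=x+iy\in\C^2:y_1,y_2>0\}$ and preserves
\[
t(z)=\sqrt{y_1y_2}.
\]
A \emph{cusp} is a normal singular point $p$ with a basis of Stein neighbourhoods $U=\{t>t_0\}/\Gamma\cup\{p\}$, see \cite{H}. Let $X$ be a normal surface.
\begin{itemize}
\item[(i)] A \emph{Riemann domain} over $X_\reg$ is a locally biholomorphic map $\pi:Y\to X_\reg$, where $Y$ need not be connected. It is \emph{locally Stein} if every point of $X_\reg$ has a neighbourhood with Stein preimage.
\item[(ii)] A \emph{puncture} over a singular point $p$ is a component of $\pi^{-1}(U\setminus\{p\})$ which is a finite covering of $U\setminus\{p\}$, for some small neighbourhood $U$. It is considered up to shrinking $U$.
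\item[(iii)] Adding one \emph{filled point} to each puncture gives a normal surface $\wh Y$.
\end{itemize}

Our main result reads as follows.

\begin{theorem}\label{main}
Let $X$ be a normal Stein surface all of whose singular points are cusps. Then every open subset of $X$ has an envelope of holomorphy.
\end{theorem}

The envelope may have infinitely many sheets arbitrarily near a cusp, see Example \ref{spiral}. We therefore need a solution of the Levi problem with no bound on the number of sheets and no hypothesis at the singular points.

\begin{theorem}\label{levi}
Let $X$ be as in Theorem \ref{main} and let $Y$ be a locally Stein Riemann domain over $X_\reg$. Then $\wh Y$ is Stein.
\end{theorem}

We do not settle Col\c{t}oiu's question for general normal singularities. Remark \ref{limits} indicates where the structure of a cusp is used.

The article is organised as follows. Section 2 reduces both theorems to the compactness of a hull near one cusp. In Section 3 we show that this hull is uniformly thick and has a cut-off function of finite energy. In Section 4 we deduce that a closed real line of $Y$ passes through each of its points near the cusp. Section 5 improves lines to tori and concludes by convexity. Plurisubharmonic is abbreviated to psh.

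\section{Proof of the main result}

We prove Theorems \ref{main} and \ref{levi} in four steps, postponing Proposition \ref{local}. We use that a locally Stein Riemann domain over a Stein manifold is Stein \cite{DG}, and that psh functions extend across isolated points of a normal surface \cite{GR}.

\step{Step 1: Theorem \ref{levi} implies Theorem \ref{main}.}
We may assume that $D$ is connected. Let $Y\to X_\reg$ be the maximal domain of simultaneous continuation of the functions in $\CalO(D)$. It contains $D\cap X_\reg$. Over a coordinate ball its components are domains of existence, so $Y$ is locally Stein by the theorems of Cartan--Thullen and Oka. Every singular point of $D$ gives a one-sheeted puncture, hence $D$ is open in $\wh Y$. By normality the continued functions extend to $\wh Y$. Thus $\textsf{E}(D)=\wh Y$.

\step{Step 2: Exhaustion away from the singular points.}
The next lemma combines projections as in \cite{AN} with $L^2$ forms as in \cite{FN,KO}.

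\begin{lemma}\label{exh}
Let $X$ be any normal Stein surface and $\pi:Y\to X_\reg$ locally Stein. There is a continuous psh function $\Psi\geq0$ on $Y$ such that $\{\Psi\leq a\}\cap\pi^{-1}(L)$ is compact for all $a\in\R$ and all compact $L\subset X_\reg$.
\end{lemma}

\begin{proof}
For compact $K\subset Y$, let $K^\wedge$ be its hull with respect to continuous psh functions on $Y$. We claim that $K^\wedge\cap\pi^{-1}(L)$ is compact. We may take for $L$ a small neighbourhood of a point $x_0$. By Cartan's Theorem A there are a holomorphic map $G:X\to\C^2$ and a holomorphic bivector field $\beta$ on $X_\reg$ such that $J=\beta(dG_1\wedge dG_2)\in\CalO(X)$ vanishes at the singular points but not on $L$. Then $Y_J=Y\setminus\{J=0\}$ is a Stein Riemann domain over $\C^2$ via $G$. Let $d$ be its boundary distance, truncated at $1$.

Near a point of $Y\cap\{J=0\}$, the inverse function theorem gives $d\geq c|J|^2$. Hence $\max(0,-\log d+3\log|J|)$ is continuous and psh on $Y$, and $d$ is bounded below on $K^\wedge\cap\pi^{-1}(L)$. If this set is not compact, it contains the centres $w_n$ of infinitely many disjoint balls of a fixed radius.

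Consider the Hilbert space of those $k\in\CalO(Y_J)$ for which $|k|^2e^{-|G|^2}$ is integrable for the Euclidean volume. Let $k_n$ be the reproducing kernel at $w_n$. The numbers $k_n(w_n)=\|k_n\|^2$ are bounded above by the mean value inequality, and away from $0$ by H\"ormander's $L^2$ estimate. Since the balls are disjoint, $k_n\to0$ weakly. The forms $k_n\,dG_1\wedge dG_2$ are locally bounded in $L^2$ on $Y$. So they extend holomorphically to $Y$ and tend to $0$ locally uniformly. Then $k_nJ\in\CalO(Y)$ tends to $0$ on $K$ while $|k_nJ|(w_n)\geq c$. This contradiction proves the claim.

Exhaust $Y$ and $X_\reg$ by compact sets $K_j$ and $L_j$. Choose increasing compact sets $N_j\subset Y$ whose interiors contain $K_j$ and $K_j^\wedge\cap\pi^{-1}(L_j)$. There are continuous psh functions $\psi_j\geq0$ with $\psi_j=0$ on $K_j$ and $\psi_j\geq j$ on $(N_{j+1}\setminus\mathrm{int}\,N_j)\cap\pi^{-1}(L_j)$. Put $\Psi=\sum\psi_j$.
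\end{proof}

\step{Step 3: Maximum sets.}
The space $\wh Y$ carries a continuous strictly psh function $\sigma\geq0$: pull one back from $X$ and modify it slightly near the filled points. Following S\l odkowski \cite{S}, we call a closed set $A$ a \emph{maximum set off} a closed set $K$ if no function which is strictly psh near a point $a\in A\setminus K$ has a local maximum on $A$ at $a$.

If this fails, regularisation in a local embedding gives a small ball $B$ about $a$ and a continuous strictly psh $v$ near $\overline B$ with $v(a)>0$ and $v<0$ on $A\cap\partial B$. It follows that the closure of a union of maximum sets off $K$ is again one. For compact $L\subset A$, let $bL$ be the union of $L\cap K$ and the boundary of $L$ in $A$. Adding small multiples of $\sigma$, we get
\begin{equation}\label{max}
\max_Lv=\max_{bL}v\qquad\text{for all $v$ psh near $L$.}
\end{equation}
The same holds for a component $L'$ of $L$, with $L'\cap bL$ in place of $bL$, because $L'$ is an intersection of open and closed subsets of $L$.

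For compact $K\subset\wh Y$, let $H(K)$ be the closure of the union of all compact maximum sets off $K$.

\begin{lemma}\label{stein}
If every $H(K)$ is compact, then $\wh Y$ is Stein.
\end{lemma}

\begin{proof}
Let $H=H(K)$, let $L\supset H$ be compact, and let $H_L\subset L$ be the hull of $H$ with respect to continuous psh functions near $L$. We show by Rosay's argument \cite{R} that $H_L$ is a maximum set off $H$. Otherwise take $a,B,v$ as above for $A=H_L$, with $\overline B\cap H=\emptyset$. There is a continuous psh $\psi\geq0$ near $L$ with $\psi=0$ on $H$ and $\psi>v$ on $L\cap\partial B$. The function equal to $\max(v,\psi)$ in $B$ and to $\psi$ elsewhere then contradicts $a\in H_L$. Since $H\subset H_L$, the set $H_L$ is a maximum set off $K$. Hence $H_L=H$.

Choose a compact exhaustion $K_j$ and open sets $W_j$ with $H(K_j)\subset W_j\Subset\mathrm{int}\,K_{j+1}$. Inductively we find continuous psh functions $\psi_j\geq 0$ near $\overline W_{j+1}$ which vanish on $K_j$ and exceed $j+\max_{\overline W_j}\psi_{j-1}$ on $\overline W_{j+1}\setminus W_j$. Then $\sigma+\max_j\psi_j$, where $\psi_j$ is counted only on $W_{j+1}$, is a continuous strictly psh exhaustion. Such a space is Stein \cite{N}.
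\end{proof}

\step{Step 4: Localisation at a cusp.}
By \eqref{max}, the set $H(K)$ lies over a compact subset of $X$, and by Lemma \ref{exh} it is compact over every compact subset of $X_\reg$. So it suffices to work over a small neighbourhood $U=\{t>t_0\}/\Gamma\cup\{p\}$ of one cusp. For large $t_0$, the part of $K$ over $U$ lies in finitely many filled punctures. These are relatively compact and may be discarded. We put $t=\infty$ at filled points, cut the maximum sets at a level $t_1>t_0$, and replace $K$ by $H(K)\cap\{t=t_1\}$. Theorem \ref{levi} now follows from Lemma \ref{stein} and the next statement.

\begin{proposition}\label{local}
Let $t_0$ be large, $Y$ locally Stein over $U\setminus\{p\}$, and $K\subset Y\cap\{t=t_1\}$ compact. Let $\CalA$ be the family of compact subsets of $\wh Y\cap\{t\geq t_1\}$ which are maximum sets off $K$. Then the union of the sets in $\CalA$ is relatively compact in $\wh Y$.
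\end{proposition}

\section{Thickness and energy}

From now on we are in the setting of Proposition \ref{local}. Let $H$ be the closure in $Y$ of $\bigcup_{A\in\CalA}A\cap Y$. It is a maximum set off $K$, and $H\cap\{t\leq T\}$ is compact for every $T$ by Lemma \ref{exh}. The letters $c,C$ denote positive constants, which may depend on the domains involved.

Let $\wt Y$ be the pull-back of $Y$ to $\{t>t_0\}$. It is a Stein Riemann domain over $\C^2$ on which $\Gamma$ acts. Its quotients by subgroups of $\Lambda$ are Stein too, in particular $Z=\wt Y/\Lambda$. We use the same letter for a subset of $Y$ and for its preimages in $\wt Y$ and $Z$. We also denote a schlicht subset of $\wt Y$ and its projection to $\C^2$ by the same symbol.

We use the $\Gamma$-invariant metric
\[
|v|_z^2=\frac{y_2}{y_1}|v_1|^2+\frac{y_1}{y_2}|v_2|^2 ,
\]
whose volume form is the Euclidean one, $dV$. The real vectors
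\[
\rr=\frac{(y_1,y_2)}{\sqrt2\,t},\qquad\nn=\frac{(y_1,-y_2)}{\sqrt2\,t}
\]
form an orthonormal frame. The $\gamma$-invariance of $\Lambda$ gives $|\lambda_1\lambda_2|\geq c$ on $\Lambda\setminus\{0\}$, so $|\lambda|_z\geq c$ for all $z$. Put $N(z,R)=\{z':|y'-y|_z\leq R\}$. Fix a small $\theta_0>0$ such that, for $R\leq\theta_0t(z)$, the norms at different points of $N(z,R)$ differ at most by a factor $2$, and the part of $Z$ over $N(z,R)$ injects into $Y$.

For open $\Omega\subset Y$, let $\rho_\Omega(z)$ be the radius of the largest ellipsoid $B_r(z)=\{z+v:|v|_z<r\}$ which lifts to the preimage of $\Omega$ in $\wt Y$. Let $\delta(z,v)$ be the radius of the largest disc on which $a\mapsto z+av$ lifts. Then $\rho_\Omega$ is continuous, and $\rho_\Omega(z)=\min_{|v|_z=1}\delta(z,v)$. If $\Omega$ is locally Stein, $-\log\delta$ is psh in $(z,v)$.

The first lemma is a variant of Oka's lemma for a curved metric, in the spirit of \cite{T}. Only the curvature in orthogonal directions matters.

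\begin{lemma}\label{thick}
Let $\Omega$ be locally Stein and $A\subset\Omega$ a maximum set off $K'$. Then
\[
f=\log^+(1/\rho_\Omega)+t^{-1/2}
\]
has no local maximum on $A$ at a point $z_0\notin K'$.
\end{lemma}

\begin{proof}
For a vector $\tau$ put $a_j=|\tau_j|^2/y_j^2$. The Levi form of $t^{-1/2}$ at $\tau$ is at least $t^{-1/2}(a_1+a_2)/16$. This settles the case $\rho_\Omega(z_0)\geq1$. So suppose that $f$ has a local maximum at $z_0$ and $\rho:=\rho_\Omega(z_0)<1$. Choose $w$ with $|w|_{z_0}=\rho$ such that the segment $[z_0,z_0+w]$ does not lift. Near $z_0$ we have $\rho_\Omega(z)\leq|z_0+w-z|_z$. Hence the smooth function
\[
s(z)=\log\rho+t(z)^{-1/2}-t(z_0)^{-1/2}-\log|z_0+w-z|_z
\]
vanishes at $z_0$ and is $\leq0$ on $A$ near $z_0$. A vector $\tau\in\ker\partial s(z_0)$ is orthogonal to $w$ up to an angle $O(1/t)$.

Let $h_1=y_2/y_1$ and $h_2=y_1/y_2$. Define a holomorphic vector field by
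\[
v_j(z)=w_j\exp\big(-\partial\log h_j(z_0)(z-z_0)\big).
\]
Put $p_j=h_j(z_0)|w_j|^2/\rho^2$, so that $p_1+p_2=1$. The Levi form of $\log h_1=-\log h_2$ is $(a_1-a_2)/4$. So the Levi form of $-\log|v(z)|_z$ at $z_0$ equals
\[
-\tfrac18(p_1-p_2)(a_1-a_2).
\]
If $\tau\perp w$, then $a_1/(a_1+a_2)=p_2$, and this is $\frac18(p_1-p_2)^2(a_1+a_2)\geq0$. On $\ker\partial s$ it is therefore at least $-C(a_1+a_2)/t$, with an absolute constant $C$. Since $t_0$ is large, $\varphi=-\log|v(z)|_z+t^{-1/2}$ has positive Levi form on $\ker\partial s(z_0)$. Choose $\kappa>0$ small and then $M$ large, so that $\varphi+\kappa s+Ms^2$ is strictly psh near $z_0$. The strictly psh function
\[
-\log\delta(z,v(z))+\varphi+\kappa s+Ms^2
\]
is at most $f$ on $A$ near $z_0$, with equality at $z_0$. This is impossible.
\end{proof}

Call an open set $\Omega\subset Y$ \emph{admissible} if it is locally Stein and $\wh\Omega$ contains every $A\in\CalA$. If $\Omega$ is admissible and $v$ is psh on $\Omega$ with $v<a$ on $K$, then $\{v<a\}$ is admissible by \eqref{max}.

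The function $f$ tends to $0$ at the filled points of $\wh\Omega$. By Lemma \ref{thick} it obeys the maximum principle on each $A\in\CalA$ and on analytic discs. So its sublevel sets satisfy the continuity principle, and $\Omega'=\{f<C\}$ is admissible for $C>\max_Kf$. We call $\Omega'$ a \emph{shrinking} of $\Omega$. On it we have $\rho_\Omega\geq c$. In particular $H\subset\Omega$. An admissible set satisfies the hypotheses of Proposition \ref{local} with the same $\CalA$ and $H$, so whatever we prove for $Y$ holds for it as well.

We write $\nabla_v$ for the real gradient along the complex line $\C v$.

\begin{lemma}\label{energy}
For admissible $\Omega$ there are an admissible $W\subset\Omega$, a constant $c>0$ and a function $\chi\in W^{1,2}_{\rm loc}(\Omega)$, $0\leq\chi\leq1$, with the following properties.
\begin{itemize}
\item[(i)] $\chi=0$ where $\rho_\Omega<c$. For $z\in W$ we have $\rho_\Omega(z)\geq c$ and $\chi\geq1/2$ on $B_c(z)$.
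\item[(ii)] $\int t^{-1}|\nabla_\rr\chi|^2\,dV<\infty$.
\item[(iii)] $\int_{N(z,R)}|\nabla\chi|^2\,dV\leq CR$ for $R\leq\theta_0t(z)$, the integral being taken in $Z$.
\item[(iv)] $\int_{t\leq T}\chi^2\,dV\leq CT^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{exh} to a shrinking $\Omega'$ of $\Omega$. Put $\Omega''=\{\Psi<a\}$ with $a>\max_K\Psi$, and let $K'\subset\Omega''$ be a compact neighbourhood of $K$. Let $u$ be the relative extremal function of $K'$ in $\Omega''$. Thus $u$ is psh, $-1\leq u\leq0$, $u=-1$ near $K$, and $(dd^cu)^2$ is a finite measure carried by $K'$, see \cite{BT}. Moreover $u\geq C(\Psi-a)$. So $\chi=(-1/4-u)^+$ has compact support on each set $\{t\leq T\}$, and we extend it by zero. Property (i) holds if $W$ is a shrinking of $\{u<-3/4\}$.

We claim that every psh function $\varphi\leq0$ of class $\mathcal C^2$ on $U\setminus\{p\}$ satisfies
\begin{equation}\label{key}
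\int d\chi\wedge d^c\chi\wedge dd^c\varphi\leq\int(-\varphi)(dd^cu)^2\leq C\max_{K'}|\varphi|.
\end{equation}
This is a comparison inequality of the kind used in \cite{X}. The function $-t$ is psh. For $\varepsilon>0$ put $m=\max(u,-1/4-\varepsilon t)$. Then $\chi_\varepsilon=m-u\geq0$ has compact support, and integration by parts gives
\begin{align*}
\int d\chi_\varepsilon\wedge d^c\chi_\varepsilon\wedge dd^c\varphi
&=\int\chi_\varepsilon\,dd^c(u-m)\wedge dd^c\varphi
\leq\int\chi_\varepsilon\,dd^c(u+m)\wedge dd^c\varphi\\
&=\int\varphi\,\big((dd^cm)^2-(dd^cu)^2\big)\leq\int(-\varphi)(dd^cu)^2.
\end{align*}
Letting $\varepsilon\to0$ proves \eqref{key}.

The form $dd^c(-t)$ has kernel $\C\rr$, and its other eigenvalue is $c/t$. So $\varphi=-t$ gives (ii).

For (iii), let $\alpha=\pi\log(y_1/y_2)/\log\epsilon$. For small $\kappa>0$ the functions
\[
\tau_0=t,\qquad\tau_1=t(1+\kappa\sin\alpha),\qquad\tau_2=t(1+\kappa\cos\alpha)
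\]
are $\Gamma$-invariant and concave in $y$, and $\sum d\tau_j\wedge d^c\tau_j$ is comparable to the metric. On $N(z,R)$ each $\tau_j$ varies in an interval of length $CR$. Take $\varphi=\beta(\tau_j)$, where $\beta$ is convex, $\beta(0)=0$, $-1\leq\beta'\leq0$, and $\beta''\geq c/R$ on that interval. Summing \eqref{key} over $j$ gives (iii).

For (iv), take $\varphi=\beta(t)$ with $\beta(0)=0$ and $\beta'=-((1-t/2T)^+)^2$. Write $\Theta=dt\wedge d^ct\wedge dd^c(-t)=ct^{-1}dV$. Then
\[
(dd^c\varphi)^2=2\beta''|\beta'|\,\Theta,\qquad
d\varphi\wedge d^c\varphi\wedge dd^c\varphi=|\beta'|^3\Theta\leq T(dd^c\varphi)^2.
\]
By \eqref{key} and the Cauchy--Schwarz inequality,
\[
I:=\int\chi^2(dd^c\varphi)^2=-2\int\chi\,d\chi\wedge d^c\varphi\wedge dd^c\varphi\leq C\sqrt{TI}.
\]
Hence $I\leq CT$. Finally $(dd^c\varphi)^2\geq cT^{-2}dV$ on $\{t\leq T\}$.
\end{proof}

We always take the constant $c$ in (i) much smaller than the lengths of the nonzero lattice vectors.

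\section{Closed lines through the hull}

We first find long discs in the direction $\rr$.

\begin{lemma}\label{radial}
Let $\Omega$ be admissible and $L\geq1$. If $z_0\in H$ and $t(z_0)$ is large enough, the disc $\{z_0+a\rr:|a|<L\}$ lifts to $\Omega$.
\end{lemma}

\begin{proof}
Let $\chi$ belong to $\Omega$. Put $T=t(z_0)$ and $v=\rr(z_0)$, and suppose that $\delta(z_0,v)\leq L$. Fix $\theta\leq\theta_0/2$. For each integer $1\leq k\leq\theta T/(10L)$, apply \eqref{max} to $-\log\delta(\cdot,v)$ on the compact set $H\cap N(z_0,10kL)\subset Z$. We get $z_k\in H$ with
\[
|y(z_k)-y(z_0)|_{z_0}=10kL,\qquad\delta(z_k,v)\leq L.
\]
So some segment $[z_k,z_k+a_kv]$ with $|a_k|\leq L$ does not lift.

For $|\xi|_{z_0}<c/10$, the parallel segment from $z_k+\xi$ starts where $\chi\geq1/2$. Its lift enters the open set $\{\rho_\Omega<c\}$, for otherwise the ellipsoids along it would carry a lift of the first segment. There $\chi=0$. Apply the Cauchy--Schwarz inequality on these segments and integrate over $\xi$. This shows that $\int|\nabla_v\chi|^2dV\geq c_L$ on the shell where $|y-y(z_0)|_{z_0}$ is within $2L$ of $10kL$.

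The shells are disjoint, and $v=\rr+O(\theta)$ on $N(z_0,2\theta T)$. By Lemma \ref{energy}(ii) and (iii),
\[
c'_L\theta T\leq C\int_{N(z_0,2\theta T)}\big(|\nabla_\rr\chi|^2+\theta^2|\nabla\chi|^2\big)dV\leq o(T)+C\theta^3T .
\]
This is false if $\theta$ is small and $T$ is large.
\end{proof}

From now on $\rho=\rho_Y$, and $\chi,W,c$ are those of Lemma \ref{energy} for $\Omega=Y$.

\begin{lemma}\label{cyl}
Let $r_1,R>0$. If $z\in H$, $\rho(z)\leq r_1$ and $t(z)$ is large enough, then the cylinder
\[
\mathrm{Cyl}(z,R)=\{z+a\rr+b\nn:|a|<R,\ |b|<\rho(z)/2\}
\]
lifts to $\wt Y$, and its axis $\{b=0\}$ lies in $W$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{radial} to $W$, with $L\gg R$. The function $\log\delta(z+a\rr,\nn)$ is superharmonic on $\{|a|<L\}$. It is at least $\log(c/2)$ there, and at least $\log(3\rho(z)/4)$ for $|a|\leq\rho(z)/2$. Since $c\leq\rho(z)\leq r_1$, the two constants theorem shows that it is at least $\log(\rho(z)/2)$ for $|a|<R$, once $L$ is large.
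\end{proof}

Let $B\subset\wt Y$ be open, schlicht and convex. We call $\lambda\in\Lambda$ a \emph{period} of $B$ if $B\cap\lambda B\neq\emptyset$ in $\wt Y$. By convexity, $\lambda$ then maps $z\in B$ to the point of $B$ over $z+\lambda$ whenever there is such a point.

\begin{lemma}\label{period}
There are constants $\theta,r_0,R_0,t_2$ with the following property. For $z\in H$ with $t(z)\geq t_2$, put $r=\min(\rho(z),\theta t(z))$ and
\[
B(z)=B_r(z)\ \text{ if }r>r_0,\qquad B(z)=\mathrm{Cyl}(z,R_0)\ \text{ if }r\leq r_0.
\]
Then $B(z)$ lifts to $\wt Y$ and has a period $\lambda\neq0$ with $z+10\lambda\in B(z)$.
\end{lemma}

\begin{proof}
Write $T=t(z)$, and measure lengths with $|\cdot|_z$. We will find unit vectors $e,e'$ whose angle is bounded below, a point $z_1$, a radius $R$, and a set $E\subset\{|a|<R\}$ of area at least $cR^2$. For $a\in E$ we will have lifted discs
\[
D_a=\{z_1+ae+be':|b|<\delta_a\},\qquad r/2\leq\delta_a\leq Mr,
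\]
with centres in $B(z)$, such that for almost all $a\in E$
\begin{equation}\label{disc}
\int_{D_a}\omega\geq\frac{c}{\log(2+r)}.
\end{equation}
Here $M\geq2$ is an absolute constant and $\theta=\theta_0/(M+2)$. The density $\omega$ is $|\nabla\chi|^2$ if $r=\rho(z)$, and $|\nabla\chi|^2+T^{-2}\chi^2$ otherwise.

The source of \eqref{disc} is the following form of Poincar\'e's inequality. If $D'\subset D$ are discs of radii $d'\leq d$, the mean values of $\chi$ on them differ by at most
\[
C\Big(\log(2d/d')\int_D|\nabla\chi|^2\Big)^{1/2}.
\]
Each $D_a$ will contain a disc of fixed radius on which $\chi\geq1/2$. If $\delta_a=\delta(z_1+ae,e')$, it also contains one, next to its boundary, on which $\chi=0$, and \eqref{disc} follows.

\emph{Case 1: $r=\rho(z)>r_0$.} Choose a unit vector $e'_1$ such that $[z,z+re'_1]$ does not lift. Tilt it in an orthogonal direction to a unit vector $e'_2$ with $|e'_2-e'_1|=1/100$. Let $p_j$ be the orthogonal projection along $e'_j$, normalised by $p_j(z)=0$. Put $L=H\cap\overline{B_{r/4}(z)}$.

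By \eqref{max}, evaluation at $z$ on $\CalO(L)$ is represented by a probability measure $\mu$ on $L\cap\partial B_{r/4}(z)$. Alexander's estimate \cite{A} says that, on a compact set $F\subset\C$, the function $\bar\zeta$ is within uniform distance $(\mathrm{area}(F)/\pi)^{1/2}$ of the closure of the rational functions with poles off $F$. For such a rational function $g$ and $F=p_j(L)$, we have $\int|p_j|^2d\mu=\int p_j(\bar p_j-g\circ p_j)\,d\mu$. Hence $\int|p_j|^2d\mu\leq\mathrm{area}(p_j(L))/\pi$. So $p_j(L)$ has area at least $cr^2$ for $j=1$ or $j=2$.

For this $j$ put $e'=e'_j$, $z_1=z+r(e'_1-e')$ and $R=r/3$, and take $e\perp e'$. The function $\delta_a=\delta(z_1+ae,e')$ satisfies $\delta_0\leq r$, and $\delta_a\geq r/2$ for $|a|<R$. Its logarithm is superharmonic. Hence $\{\delta_a>Mr\}$ has area at most $\pi R^2\log2/\log(2M)$. For large $M$ we can therefore take for $E$ the set of those $a$ for which $\delta_a\leq Mr$ and $D_a$ meets $L$.

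\emph{Case 2: $r=\theta T<\rho(z)$.} Proceed in the same way with any $e'_1$, but with $z_1=z$ and $\delta_a=r/2$. If the mean of $\chi$ on $D_a$ is less than $1/4$, then \eqref{disc} follows from Poincar\'e's inequality. Otherwise it follows from the term $T^{-2}\chi^2$.

\emph{Case 3: $r=\rho(z)\leq r_0$.} Let $R$ be large, put $R_0=30(R+r_0)$, and apply Lemma \ref{cyl}. Take $z_1=z$, $e=\rr$, and a unit vector $e'$ such that $[z,z+re']$ does not lift. Since the cylinder lifts, the $\nn$-component of $e'$ has modulus at least $1/2$, and $\delta_a=\delta(z+ae,e')\geq r/2$ for $|a|<R$. By superharmonicity, $E=\{\delta_a\leq2r\}$ has area at least $\pi R^2/2$. The centres of the $D_a$ lie in $W$.

\emph{Counting.} In all cases, the integral of $\omega$ over $\bigcup_{a\in E}D_a\subset\wt Y$ is at least $cR^2/\log(2+r)$. By Lemma \ref{energy}(iii) and (iv), its integral over the image of this set in $Z$ is at most $C(R+r)$. So some point of $Z$ has at least
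\[
\frac{cR^2}{(R+r)\log(2+r)}
\]
preimages $w_i=z_1+a_ie+b_ie'\in D_{a_i}$. This number is as large as we wish, in Cases 1 and 2 by the choice of $r_0$, and then in Case 3 by the choice of $R$. Hence two preimages satisfy $|b_i-b_j|<r/100$, and in Cases 1 and 2 also $|a_i-a_j|<r/100$.

The vector $\lambda=(a_j-a_i)e+(b_j-b_i)e'\in\Lambda\setminus\{0\}$ maps $w_i$ to $w_j$. Slide $w_i$ along a radius to the centre of $D_{a_i}$. Its image slides within $D_{a_j}$ to the point with $b=b_j-b_i$. Both end points lie in $B(z)$, so $\lambda$ is a period. The bounds on its components give $z+10\lambda\in B(z)$.
\end{proof}

Call a line $\ell\subset\R^2$ \emph{rational} if $\ell\cap\Lambda\neq\{0\}$. Let $Y_\ell\subset\wt Y$ be the set of points $z$ through which $z+\ell$ has a lift invariant under a nonzero element of $\ell\cap\Lambda$. Call $z$ \emph{wrapped} if $z+\R^2$ has a lift through $z$ which is invariant under a subgroup of finite index in $\Lambda$. The sets $Y_\ell$ and the set $Y_{\rm w}$ of wrapped points are open, and $Y_{\rm w}\subset Y_\ell$ for all $\ell$. Points close to a filled point are wrapped. Put
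\[
H'=\{z\in H\setminus Y_{\rm w}:t(z)\geq t_2\}.
\]

\begin{corollary}\label{direction}
For $z\in H'\subset\wt Y$, the line $\ell(z)=\R\lambda$ does not depend on the choice of $\lambda$ in Lemma \ref{period}. It is locally constant on $H'$, and $z\in Y_{\ell(z)}$.
\end{corollary}

\begin{proof}
The translates of $[z,z+\lambda]\subset B(z)$ by $\Z\lambda$ form a lifted line, so $z\in Y_{\R\lambda}$. Let $\lambda'$ be given by Lemma \ref{period} at a point of $H$ near $z$ or equal to $z$. Then $\lambda'$ is a period of $B(z)$ and $z+4\lambda'\in B(z)$. This remains true when $B(z)$ is a cylinder and the set at the other point is an ellipsoid. So $B(z)$ contains the parallelogram spanned by $\lambda$ and $\lambda'$ at $z$. If these vectors were independent, its translates would show that $z$ is wrapped.
\end{proof}

\section{Compactness of the hull}

This section contains the {\bf proof of Proposition \ref{local}}. The main task is to show that all points of $H$ with large $t$ are wrapped.

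Let $\Omega'$ be a shrinking of $Y$. A lifted line or plane in $\Omega'$ has a lifted tubular neighbourhood of radius $c$ in $\wt Y$, with the same invariance. Therefore
\begin{equation}\label{limit}
\overline{\Omega'_{\rm w}}\subset Y_{\rm w},\qquad\overline{\Omega'_\ell}\subset Y_\ell .
\end{equation}
We will twice prove a statement for the points of the sets $A\in\CalA$, apply it to $\Omega'$, and pass to all points of $H$ by \eqref{limit}.

\step{Step 1: The structure of $Y_{\rm w}$ and $Y_\ell$.}
We use Laurent series as in \cite{CL2}. Let $\Lambda'\subset\Lambda$ have finite index. Suppose that some lifted $\Lambda'$-invariant planes fill an open set, and that each $f\in\CalO(\wt Y/\Lambda')$ has the same Laurent series on all of them. This series converges on the convex hull of their projections. Since $\wt Y/\Lambda'$ is Stein, that convex tube lifts through each of the planes. The lifts agree, because holomorphic functions separate points. So the planes lie in one schlicht convex tube in $Y_{\rm w}$.

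The Laurent coefficients are locally constant on $Y_{\rm w}$. Hence \emph{every component of $Y_{\rm w}$ is a schlicht convex tube.}

Now fix a rational line $\ell$. Let $\zeta$ be a linear form on $\C^2$ with $\zeta(\ell)=0$ and $\zeta(\Lambda)=\Z$, and put $\eta=\eta_\ell=\mathrm{Im}\,\zeta$. The norm of $\zeta$ with respect to $|\cdot|_z$ is at least $c$, and $|\zeta(\rr)|=|\eta|/(\sqrt2\,t)$.

Let $\CalQ$ be a component of $Y_\ell$. The lifted lines in $\CalQ$ all have the same group of periods $\Z\lambda$. Choose a real linear form $m$ with $m(\lambda)=1$ and put $w=e^{2\pi im(z)}$. Every $f\in\CalO(\wt Y/\Z\lambda)$ has an expansion $f=\sum f_kw^k$ on $\CalQ$, where $f_k$ is locally a function of $\zeta$. Map a point of $\CalQ$ to the family of the germs of all the $f_k$ at its value of $\zeta$. This gives a holomorphic map $q$ of $\CalQ$ onto a connected Riemann domain $\wt\Sigma$ over $\C_\zeta$. Two points with the same image under $q$ and the same projection to $\C^2$ coincide, again because functions separate points.

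Divide by the stabiliser of $\CalQ$ in $\Lambda$. We obtain a component $Q$ of $Y_\ell/\Lambda\subset Z$, an open Riemann surface $\Sigma$ spread over $\C/\Z$, and a holomorphic map $q:Q\to\Sigma$.

The components of the level sets of $\eta$ in $\Sigma$ are called \emph{horizontal curves}. A relatively compact horizontal curve is closed. The closed ones fill an open set, whose components we call \emph{annuli}. Wrapped points of $Q$ are mapped into annuli.

An annulus lifts to a schlicht strip in $\wt\Sigma$, invariant under some $\mu\in\Lambda$ with $k=|\zeta(\mu)|>0$. The preimage $G\subset\CalQ$ of this strip is schlicht and invariant under $\ell$ and $\mu$. We note two consequences.
\begin{itemize}
\item[(a)] If $G$ contains a segment parallel to $\R^2$ along which $\zeta$ varies by $k$ or more, then the points of the segment are wrapped.
\item[(b)] The wrapped points of $G$, if there are any, form one convex tube.
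\end{itemize}
For (b), choose $m$ with $m(\mu)=0$. If $f$ is invariant under $\lambda$ and $\mu$, the $f_k$ are periodic functions on the strip. So the Laurent series of $f$ is the same on all planes in $G$.

\step{Step 2: Points which are not wrapped are connected to a fixed level.}
The map $\gamma$ acts freely on rational lines. Choose one line in each orbit. By Corollary \ref{direction}, we can lift $H'$ homeomorphically to $Z$ by requiring $\ell(z)$ to be a chosen line. We use this lift below.

\begin{lemma}\label{connect}
Let $A\in\CalA$ and $s\geq t_2$. Then every component of the compact set $F=A\cap H'\cap\{t\geq s\}$ meets $\{t=s\}$.
\end{lemma}

\begin{proof}
Otherwise some nonempty open and closed subset $F'$ of $F$ misses $\{t=s\}$. In $Z$ it has a compact neighbourhood $A'$ in $A$ such that $bA'$ consists of wrapped points. The tori through $bA'$ fill a compact set $K''$.

Translate $A'$ along a ray in $\R^2$. As long as this is possible in $Z$, the translates stay by \eqref{max} in the $\CalO(Z)$-convex hull of $K''$, which is compact. So it is always possible. The orbit of each point of $A'$ is thus a relatively compact covering of a torus, hence a finite one. So $F'$ consists of wrapped points, a contradiction.
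\end{proof}

\step{Step 3: Only finitely many annuli occur.}
For compact $F\subset\Sigma$, let $F^\wedge$ be the union of $F$ and the relatively compact components of $\Sigma\setminus F$. This is the $\CalO(\Sigma)$-convex hull of $F$, and it is compact.

\begin{lemma}\label{annuli}
Let $F\subset\Sigma$ be compact, with $|\eta|\leq m_0-1$ on $F$. There are finitely many annuli which contain $S\cap\{|\eta|\geq m_0\}$ for every connected set $S\subset\Sigma$ with the following property: $S$ meets $F$, and $S\subset(F\cup E)^\wedge$ for some compact union $E$ of closed horizontal curves.
\end{lemma}

\begin{proof}
The horizontal curve through a point of $S$ either meets $F\cup E$ or is relatively compact. So it meets $F$ or is closed. In particular, $S\cap\{|\eta|\geq m_0\}$ is covered by annuli.

Let $\mathfrak a$ be an annulus containing a point of $S$ with $\eta\geq m_0$. Since $S$ is connected, either $\mathfrak a$ meets $F$ or $S$ meets $\partial\mathfrak a$. The set $\partial\mathfrak a$ is a union of horizontal curves which are not closed. So $\overline{\mathfrak a}$ meets $F$ in both cases.

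Cover $F$ by finitely many open coordinate rectangles of height less than $1$, each meeting $F$. Then $\mathfrak a$ meets one of them. Since $\mathfrak a$ reaches the level $m_0$, it contains the whole upper end of that rectangle. So there is at most one such annulus for each rectangle. The case $\eta\leq-m_0$ is the same.
\end{proof}

\step{Step 4: Points which are not wrapped approach finitely many rays.}

\begin{lemma}\label{rays}
There is a finite set $\mathcal L$ of rational lines with the following property. For every $\kappa>0$, each point of $H\setminus Y_{\rm w}$ with sufficiently large $t$ has a $\Gamma$-translate in $Y_\ell\cap\{|\eta_\ell|\leq\kappa t\}$ for some $\ell\in\mathcal L$.
\end{lemma}

\begin{proof}
By \eqref{limit} it suffices to treat points $z\in A\cap H'$, with bounds independent of $A\in\CalA$. Let $A_z$ be the component of $z$ in $A\cap H'$, and $\ell=\ell(z)$. By Lemma \ref{connect}, $A_z$ meets the compact set $H'\cap\{t=t_2\}$. So only finitely many lines $\ell$ occur, and $A_z$ lies in one of finitely many components $Q$ of $Y_\ell/\Lambda$.

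Choose a compact $F\subset\Sigma$ whose interior contains the images of all points of $H'\cap Q\cap\{t=t_2\}$ with direction $\ell$. The set $A_z$ has a compact neighbourhood $A'\subset Q$ in $A\cap\{t\geq t_2\}$ such that every point of $bA'$ is wrapped or is mapped into $\mathrm{int}\,F$. By \eqref{max}, Lemma \ref{annuli} applies to $S=q(A_z)$. If $|\eta(z)|\leq m_0$, there is nothing to prove. Otherwise $z$ lies over one of finitely many annuli, and we use (a) from Step 1, with bounded $k$.

If $B(z)$ is an ellipsoid of radius $r$, the points of $z+\R^2$ within distance $r/2$ of $z$ belong to $Y_\ell$. Since $z$ is not wrapped, (a) bounds $r$. So in all cases $\rho(z)$ is bounded when $t(z)$ is large.

Now let $R\geq R_0+r_0$. For large $t(z)$, the cylinder $\mathrm{Cyl}(z,R)$ lifts by Lemma \ref{cyl}. The vector $\lambda$ of Lemma \ref{period} is one of its periods. So the segment $\{z+s\rr:s\in\R,\ |s|<R/2\}$ lies in $Y_\ell$. By (a) we get $R|\eta(z)|\leq\sqrt2\,k\,t(z)$, and $R$ was arbitrary.
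\end{proof}

\step{Step 5: All points of $H$ with large $t$ are wrapped.}
By \eqref{limit} it again suffices to consider points of the sets $A\in\CalA$. If $\ell$ misses the open quadrant, $|\eta_\ell|/t$ is bounded below, so we may drop $\ell$ from $\mathcal L$. We also keep only one line from each $\gamma$-orbit.

Fix $\kappa$ so small that the sectors $\{|\eta_\ell|\leq\kappa t\}$, $\ell\in\mathcal L$, and their $\gamma$-translates are disjoint. Let $t_3\geq t_2$ be so large that Lemma \ref{rays} holds with $\kappa/2$ for $t\geq t_3$. Fix $\ell\in\mathcal L$ and put
\[
\mathcal S=\{|\eta|\leq\kappa t,\ t\geq t_3\}\subset Z.
\]
Then $H\cap\mathcal S\subset Y_\ell/\Lambda$, and the points of $H$ on the two \emph{sides} $\{\eta=\pm\kappa t\}$ of $\mathcal S$ are wrapped. Choose $M$ with $y_1+y_2\leq M\kappa t$ on $\mathcal S$.

Let $z\in A\cap\mathcal S$ be a point which is not wrapped, and let $A_z$ now be its component in $A\cap\mathcal S$. We must bound $t(z)$. By Lemma \ref{rays} it is enough to show that
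\begin{equation}\label{goal}
2t\leq C+M|\eta|\quad\text{on }A_z,
\end{equation}
with $C$ independent of $A$ and $z$. By Lemma \ref{connect}, $A_z$ meets the compact set $H\cap\mathcal S\cap\{t=t_3\}$. So it lies in one of finitely many components $Q$. Put $F=q(H\cap\mathcal S\cap Q\cap\{t=t_3\})$.

Call an annulus \emph{wide} if the wrapped points over it include points with arbitrarily large $t$ on both sides of $\mathcal S$. By (b) and convexity, the tube of wrapped points over such an annulus then lies over all points with $|\eta|\leq\kappa t/2$ and large $t$. Since $G$ is schlicht, $t(z)$ is bounded if $q(z)$ lies in a given wide annulus.

If $Q$ contains the lift of a puncture, then $\Sigma$ is a single wide annulus, because $\zeta$ maps $\{t>T\}$ onto $\C$. So we may assume that it does not. Then $A\cap\mathcal S\cap Q$ is compact, and \eqref{max} holds on $A_z$ with boundary in $\{t=t_3\}$ and in the sides. Thus Lemma \ref{annuli} applies to $q(A_z)$.

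Let $\sigma_1,\dots,\sigma_n$ be the closed curves at the levels $\eta=\pm m_0$ in the resulting annuli. The \emph{tail} of $\sigma_j$ is the part of its annulus beyond it, including $\sigma_j$. The points of $H\cap Q$ on the sides with $|\eta|\leq m_0$ form a compact set $F'$. By \eqref{max},
\[
q(A_z)\cap\{|\eta|\leq m_0\}\subset\big(F\cup q(F')\cup\sigma_1\cup\dots\cup\sigma_n\big)^\wedge .
\]
Choose a smoothly bounded, relatively compact neighbourhood $V_0$ of the right-hand side. For a component $V$ of $V_0\cap\{|\eta|<m_0\}$, let $V^+$ be the union of $V$ and the tails of the adjacent curves $\sigma_j$. The sets $V^+$ are open and disjoint, and they cover $q(A_z)$. So $q(A_z)\subset V^+$ for one of the finitely many $V$ which meet $F$. There are two cases.

\emph{Case 1: $\partial V$ is not a union of curves $\sigma_j$.} Let $g$ be harmonic on $V$, with boundary values $0$ on the $\sigma_j$ and $1$ on the rest of $\partial V$. This Dirichlet problem is solvable, since each boundary point lies on a continuum in the complement. By the Hopf lemma, for large $M'$ the function
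\[
h=M'g\ \text{ on }V,\qquad h=m_0-|\eta|\ \text{ on the tails}
\]
is subharmonic on $V^+$. Moreover $h+|\eta|$ is bounded. The psh function $y_1+y_2+M\,h\circ q$ is therefore bounded above on the sides and at the level $t_3$, independently of $A$. Since $2t\leq y_1+y_2$, the maximum principle gives \eqref{goal}.

\emph{Case 2: $\partial V$ is a union of curves $\sigma_j$.} Then all horizontal curves in $V$ are relatively compact, so $V^+$ lies in one annulus. If this annulus is wide, we are done. Otherwise the wrapped points over it have bounded $t$ on one side, say on $\{\eta=-\kappa t\}$. The pluriharmonic function $y_1+y_2-M\eta$ is then bounded above on that side and at the level $t_3$, and it is $\leq0$ on the other side. Again \eqref{goal} follows.

\step{Step 6: Conclusion.}
Choose $t_4$ such that $H\cap\{t\geq t_4\}\subset Y_{\rm w}$. The compact set $H\cap\{t=t_4\}$ meets only finitely many components $P/\Gamma_P$ of $Y_{\rm w}/\Gamma$. Here $P$ is a schlicht convex tube and $\Gamma_P$ is its stabiliser. Every component of $A\cap\{t\geq t_4\}$ meets the level $t_4$. So it lies in one of these sets, apart from filled points.

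If $\Gamma_P\not\subset\Lambda$, the convex base of $P$ is invariant under a nontrivial power of $\gamma$. It therefore contains $\{t>T\}$ for some $T$. Then $(P\cap\{t>T\})/\Gamma_P$ is a puncture, and the part of $H$ in $P/\Gamma_P$ is relatively compact in $\wh Y$.

If $\Gamma_P\subset\Lambda$, then $y_1+y_2$ is a well-defined pluriharmonic function on $P/\Gamma_P$, and this set contains no puncture. By \eqref{max}, the function is bounded on $A\cap\{t\geq t_4\}\cap P/\Gamma_P$, independently of $A$. So $t$ is bounded there.

Thus $H$ is relatively compact in $\wh Y$. This proves Proposition \ref{local}, and with it Theorems \ref{levi} and \ref{main}.\qed

\medskip
We finish by showing that infinitely many sheets do occur. Spirals with a limit cycle serve the same purpose for tubes in $\C^2$ in \cite{HP}.

\begin{example}\label{spiral}
Consider the curve $\{t=t_0+1+y_2/y_1,\ y_1>y_2\}$ in the open quadrant. Modulo $\gamma$ it is an embedded spiral accumulating at the circle $\{t=t_0+1\}$. Let $G$ be a thin neighbourhood of the curve, with $y_2$ bounded on $G$, which still injects modulo $\gamma$. Then $D=(\R^2+iG)/\Lambda$ is a domain in $U$, and Laurent expansion gives $\textsf{E}(D)=(\R^2+i\,\mathrm{conv}(G))/\Lambda$.

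The set $\mathrm{conv}(G)$ contains the ray in the direction $(1,0)$ from each point of the curve. Hence it contains $\gamma^ny$ for all large $n$ whenever $t(y)>t_0+2$. So $\textsf{E}(D)$ has infinitely many sheets over every point of a punctured neighbourhood of $p$, and it has no puncture.\qed
\end{example}

\begin{remark}\label{limits}
Lemmas \ref{exh} and \ref{stein} and the inequality \eqref{key} do not depend on the type of the singularity. The structure of a cusp enters through the sign of the curvature term in Lemma \ref{thick}, and through the real translations used in Sections 4 and 5. We have no substitute for these at a general normal surface singularity.
\end{remark}

\begin{thebibliography}{CL2}
\bibitem[A]{A} H.~Alexander, \emph{Projections of polynomial hulls}, J. Funct. Anal. 13 (1973), 13--19.
\bibitem[AN]{AN} A.~Andreotti, R.~Narasimhan, \emph{Oka's Heftungslemma and the Levi problem for complex spaces}, Trans. Amer. Math. Soc. 111 (1964), 345--366.
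\bibitem[BT]{BT} E.~Bedford, B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.
\bibitem[CL1]{CL1} G.~C\oe ur\'e, J.-J.~Loeb, \emph{A counterexample to the Serre problem with a bounded domain of $\C^2$ as fiber}, Ann. of Math. 122 (1985), 329--334.
\bibitem[CL2]{CL2} G.~C\oe ur\'e, J.-J.~Loeb, \emph{Univalence de certaines enveloppes d'holomorphie}, C. R. Acad. Sci. Paris 302 (1986), 59--61.
\bibitem[C]{C} M.~Col\c{t}oiu, \emph{The Levi problem on Stein spaces with singularities. A survey}, arXiv:0905.2343.
\bibitem[CD]{CD} M.~Col\c{t}oiu, K.~Diederich, \emph{The Levi problem for Riemann domains over Stein spaces with isolated singularities}, Math. Ann. 338 (2007), 283--289.
\bibitem[CT]{CT} M.~Col\c{t}oiu, M.~Tib\u{a}r, \emph{Steinness of the universal covering of the complement of a 2-dimensional complex singularity}, Math. Ann. 326 (2003), 95--104.
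\bibitem[DG]{DG} F.~Docquier, H.~Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. 140 (1960), 94--123.
\bibitem[FN]{FN} J.~E.~Forn\ae ss, R.~Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. 248 (1980), 47--72.
\bibitem[G]{G} H.~Grauert, \emph{Bemerkenswerte pseudokonvexe Mannigfaltigkeiten}, Math. Z. 81 (1963), 377--391.
\bibitem[GR]{GR} H.~Grauert, R.~Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. 65 (1956), 175--194.
\bibitem[HP]{HP} S.~Hazra, E.~Porten, \emph{Truncated tube domains with multi-sheeted envelope}, arXiv preprint, 2023.
\bibitem[H]{H} F.~Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. 19 (1973), 183--281.
\bibitem[KO]{KO} Y.~Kusakabe, T.~Ohsawa, \emph{Holomorphic interpolation and the Levi problem}, arXiv:2611.10807.
\bibitem[N]{N} R.~Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. 146 (1962), 195--216.
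\bibitem[R]{R} J.-P.~Rosay, \emph{Polynomial convexity and Rossi's local maximum principle}, Michigan Math. J. 54 (2006), 427--438.
\bibitem[S]{S} Z.~S\l odkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. 115 (1986), 105--130.
\bibitem[T]{T} A.~Takeuchi, \emph{Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif}, J. Math. Soc. Japan 16 (1964), 159--181.
\bibitem[X]{X} Y.~Xing, \emph{Continuity of the complex Monge--Amp\`ere operator}, Proc. Amer. Math. Soc. 124 (1996), 457--467.
\end{thebibliography}

\end{document}
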